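\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{palatino}
\usepackage{hyperref}
\usepackage{parskip}
\usepackage{amsmath,amsthm,amsfonts,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}

\title[Alexander's Theorem in Every Dimension]{A Short Proof of the Piecewise Linear \\ Alexander's Theorem in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kolay's theorem that closed oriented piecewise linear links of co-dimension two in $\R^3$, $\R^4$ and $\R^5$ are isotopic to closed braids. A pigeonhole argument on the braid axis replaces the analysis of crossings. The proof does not depend on the dimension, so it gives the theorem in every ambient dimension and every co-dimension at least two.
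\end{abstract}

\maketitle

\section{Introduction}

Alexander \cite{A} showed in 1923 that an oriented link in $\R^3$ can always be moved so that it winds in one direction around a fixed line, that is, into the position of a closed braid. The notion makes sense for a $k$-manifold in $\R^n$ as well: the manifold should lie in a tubular neighborhood of the standard $k$-sphere and project to that sphere by an oriented branched covering.

For surfaces this idea goes back to Rudolph \cite{R} and Viro, and in higher dimensions it has been studied by Hilden, Lozano and Montesinos \cite{HLM}, Carter and Kamada \cite{CK}, and Etnyre and Furukawa \cite{EF}. Alexander's theorem for surfaces in $\R^4$ is due to Viro (unpublished) and Kamada \cite{K1,K0,K2}. Kolay \cite{Ko} proved it for piecewise linear $3$-manifolds in $\R^5$, and asked whether it holds in higher dimensions \cite[Question~2]{Ko}. We prove the following statement, whose cases $3\leq n\leq 5$ form the main theorem of \cite{Ko}.

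\begin{thm}[\textbf{P.L. Alexander's Theorem in every dimension}]\label{main}
For all $n\geq 3$, every closed oriented piecewise linear $(n-2)$-link in $\R^n$ is carried to a closed braid by a piecewise linear ambient isotopy.
\end{thm}

The outline of our proof is Alexander's. Each simplex of the link has a sign with respect to the axis, and a link with only positive simplices is a closed braid. A negative simplex is cut into pieces, and the pieces are thrown across the axis along cones. Such a family of cones is the \emph{sawtooth} of Birman \cite{B}, which Kamada \cite{K0} extended to surfaces; Kolay's cellular moves serve the same purpose.

The whole difficulty is to find cones that miss the rest of the link. Kolay finds them by projecting along the axis and treating each dimension separately. In $\R^5$ he controls the double, triple and quadruple points of the projection, works through six special cases, and keeps track of a refinement of Kamada's generalized triangulations (divisions). We need none of this. Instead we mark $N$ points on the axis, where $N$ is the number of top-dimensional simplices, and cut the link along the hyperplanes spanned by a simplex and a marked point. Each simplex can then hide a given piece from at most one of the $N+1$ intervals of the axis, so some interval has a clear view of that piece (Lemma~\ref{see}). This step is, as far as we know, new. Divisions are avoided by counting the planes spanned by negative simplices, a number that subdivision does not change.

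The argument uses only one line in the axis, so it applies unchanged in higher co-dimension. There the result was known for $2n\geq 3k+2$ \cite[Theorem~2]{Ko}.

\begin{thm}\label{codim}
For all $k\geq 1$ and $n\geq k+2$, every closed oriented piecewise linear $k$-link in $\R^n$ is carried to a closed braid by a piecewise linear ambient isotopy.
\end{thm}

\textit{Organization}. Section~\ref{S2} gives the definitions and checks that positive links are closed braids. Section~\ref{S3} shows that moving vertices through embeddings is an isotopy. Both sections contain known material, proved here to keep the paper self-contained. In Section~\ref{S4} we make every link positive, which proves both theorems, and we close with some questions.

\section{Closed Braids and Positive Links}\label{S2}

Fix $k\geq 1$ and $l\geq 2$, and put $n=k+l$. A \textit{link} (or $k$-link) is a nonempty closed oriented $k$-manifold $M$, not necessarily connected, embedded piecewise linearly in $\R^n$. Isotopies are ambient and piecewise linear, and they carry the orientation of $M$ along. We do not need $M$ to be locally flat; if it is, it stays so under isotopy.

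Triangulations are finite and consist of straight simplices, and the $k$-simplices of a link carry the orientation of the link. A map is \textit{linear on} a complex $K$ if it is affine on every simplex of $K$. We will use one basic fact about polyhedra \cite[Chapter~2]{RS}: a compact polyhedron has a triangulation in which each of finitely many given compact subpolyhedra is a subcomplex.

Write $\R^n=\R^{k+1}\times\R^{l-1}$, and let $\pi$ be the projection to the first factor. The \textit{axis} is $\ell=\{0\}\times\R^{l-1}$. Let $S^k$ be the unit sphere of $\R^{k+1}$, oriented as the boundary of the ball, and define
$$h:\R^n\setminus\ell\to S^k,\qquad h(x)=\pi(x)/|\pi(x)|.$$
For $R>1$, the set $\{(u,w):1/R\leq|u|\leq R,\ |w|\leq R\}$ is a tubular neighborhood $S^k\times D^l$ of $S^k$, with projection $h$. Every compact set disjoint from $\ell$ lies in one of these neighborhoods.

A link $M$ is a \textit{closed braid} if it lies in such a neighborhood and $h|_M$ is an oriented branched covering. This means that $h|_M$ is finite-to-one, and is an orientation preserving covering map over the complement of finitely many spherical simplices of dimension at most $k-2$. As in \cite{Ko}, the radial projection $h$ is regarded as a topological map.

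For an oriented $k$-simplex $\sigma=[p_0,\dots,p_k]$ in $\R^n$, put
$$\det\sigma=\det\big(\pi(p_0),\dots,\pi(p_k)\big).$$
Following \cite{K0,Ko}, we call $\sigma$ \textit{positive} if $\det\sigma>0$, \textit{negative} if $\det\sigma<0$, and \textit{in general position} in either case. A triangulation of a link is in general position if all its $k$-simplices are. A link is \textit{positive} if it has a triangulation with only positive $k$-simplices.

Subdivision preserves signs. Indeed, if $\sigma'\subset\sigma$ is a $k$-simplex oriented like $\sigma$, then $\det\sigma'$ is $\det\sigma$ times the determinant of the matrix of barycentric coordinates of the vertices of $\sigma'$, and this factor is positive.

The next result is one direction of \cite[Theorem~3]{Ko}, and the proof is essentially the same.

\begin{thm}\label{pos}
A positive link is a closed braid.
\end{thm}

\begin{proof}
The vertices of a positive simplex project to a positively oriented basis of $\R^{k+1}$. So the simplex misses $\ell$, and $h$ maps it onto a spherical simplex by an orientation preserving homeomorphism. In particular $M$ misses $\ell$ and $h|_M$ is finite-to-one.

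A $(k-1)$-simplex $\nu=[p_1,\dots,p_k]$ of $M$ is a face of exactly two $k$-simplices. They induce opposite orientations on $\nu$, so we may write them as $[p,p_1,\dots,p_k]$ and $-[p',p_1,\dots,p_k]$. Both are positive, so $\pi(p)$ and $\pi(p')$ lie on opposite sides of the linear hyperplane spanned by $\pi(\nu)$. Their images under $h$ therefore lie on opposite sides of $h(\nu)$, and $h|_M$ is a local homeomorphism at the interior points of $\nu$.

Thus $h|_M$ is an orientation preserving local homeomorphism off the $(k-2)$-skeleton. Let $\Sigma$ be the image of this skeleton. Since $M$ is compact, the local homeomorphism $M\setminus h^{-1}(\Sigma)\to S^k\setminus\Sigma$ is proper, and so it is a covering map.
\end{proof}

Now fix a line $L\subset\ell$. This is the only use of the hypothesis $l\geq 2$, and in co-dimension two $L=\ell$. We record two elementary properties of $L$.

\begin{lem}\label{skew}
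Let $\sigma$ be a $k$-simplex in general position, and let $P$ be its affine span.
\begin{enumerate}
\item For each $q\in L$, some affine hyperplane of $\R^n$ contains $\sigma$ and meets $L$ exactly in $q$.
\item If $q\neq q'$ lie in $L$ and $x,x'$ lie in $P$, then the segments $[q,x]$ and $[q',x']$ can meet only in the point $x=x'$.
\end{enumerate}
\end{lem}

\begin{proof}
Any two distinct points $q,q'\in L$, together with the vertices of $\sigma$, are affinely independent. Indeed, applying $\pi$ to an affine dependence shows that the vertices of $\sigma$ have coefficient zero, and then so do $q$ and $q'$. For (1), take the zero set of an affine function that vanishes on $\sigma$ and at $q$ but not at $q'$. For (2), suppose that $(1-s)q+sx=(1-s')q'+s'x'$. Comparing the coefficients of $q$ and of $q'$ gives $s=s'=1$.
\end{proof}

\section{Moving the vertices}\label{S3}

All our isotopies come from the following standard lemma. Two embeddings $f,g$ are called isotopic if there is an isotopy $G_t$ of $\R^n$ with $G_0=\mathrm{id}$ and $G_1\circ f=g$.

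\begin{lem}\label{move}
Let $K$ be a finite complex, and let $f:|K|\to\R^n$ be an embedding that is linear on $K$. Then every map $g$ that is linear on $K$ and close enough to $f$ is an embedding isotopic to $f$. Consequently, the two ends of a continuous path of such embeddings are isotopic.
\end{lem}

\begin{proof}
Regard $f$ as an inclusion, and choose a cube $Q$ containing $|K|$ in its interior. Triangulate $Q\times[0,1]$ so that $\sigma\times\{1\}$ is a subcomplex for every $\sigma\in K$. Define $\psi:Q\times[0,1]\to\R^n$ to be linear on this triangulation, equal to $g(x)-x$ at each vertex $(x,1)$ with $x\in|K|$, and zero at the other vertices. Then $\psi(x,1)=g(x)-x$ for all $x\in|K|$, and $\psi$ vanishes on $Q\times\{0\}$ and on $\partial Q\times[0,1]$. Extend it by zero to $\R^n\times[0,1]$.

The triangulation does not depend on $g$, so for $g$ close to $f$ the Lipschitz constant of $\psi$ is less than $1$. By the contraction principle, each map $G_t(x)=x+\psi(x,t)$ is then a homeomorphism of $\R^n$. As $\psi$ is piecewise linear with compact support, $G_t$ is an isotopy, and $G_0=\mathrm{id}$ and $G_1\circ f=g$. Finally, along a path of embeddings the isotopy class is locally constant, hence constant.
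\end{proof}

\textit{General Position}. The determinant of a $k$-simplex is a nonzero polynomial in the coordinates of its vertices. So a small generic displacement of the vertices puts a triangulated link in general position, and by Lemma~\ref{move} this is achieved by an isotopy. No other general position argument will be needed.

\section{Braiding in every dimension and co-dimension}\label{S4}

\subsection{Isotoping a link to be positive}
By Theorem~\ref{pos}, Theorems~\ref{main} and~\ref{codim} both follow from the next result.

\begin{thm}\label{all}
Every link is isotopic to a positive link.
\end{thm}

\textit{Strategy of proof}. We subdivide the link until each simplex is in full view of some point of $L$. Then we push the center of a negative simplex along its line of sight until it has just passed the axis. This is done simultaneously for all the negative simplices in one plane.

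\textit{Notation}. A point $q\in L$ \textit{sees} a simplex $c\subset M$ if $[q,x]\cap M=\{x\}$ for every $x\in c$.

\begin{lem}\label{see}
Let $K$ be a triangulation of a link $M$ in general position. Then $K$ has a subdivision in which each $k$-simplex is seen by all the points of some open interval of $L$.
\end{lem}

\begin{proof}
Let $\tau_1,\dots,\tau_N$ be the $k$-simplices of $K$. Choose distinct points $a_1,\dots,a_N$ of $L$. Their complement in $L$ consists of $N+1$ open intervals, which we call \textit{windows}. By Lemma~\ref{skew}(1), for all $i$ and $j$ there is a hyperplane $H_{ij}$ that contains $\tau_i$ and meets $L$ exactly in $a_j$. Cut $K$ along all these hyperplanes and triangulate the pieces. In the resulting subdivision, no simplex has points strictly on both sides of any $H_{ij}$.

Fix a $k$-simplex $c$ of the subdivision. Say that $\tau_i$ \textit{blocks} a window if there are a point $q$ in the window and a point $x\in c$ such that $\tau_i$ meets $[q,x]\setminus\{x\}$. We claim that $\tau_i$ blocks at most one window.

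Suppose it blocks two, by way of the segments $[q,x]$ and $[q',x']$; see Figure~\ref{fig}. Some $a_j$ lies between $q$ and $q'$, so $q$ and $q'$ are strictly on opposite sides of $H_{ij}$. Since $\tau_i\subset H_{ij}$, the segment from $q$ to $x$ crosses $H_{ij}$ before it reaches $x$. Hence $x$ is strictly on the side opposite to $q$, and in the same way $x'$ is strictly on the side opposite to $q'$. Thus $c$ has points strictly on both sides of $H_{ij}$. This contradiction proves the claim.

There are $N$ simplices $\tau_i$ and $N+1$ windows, so some window is not blocked. Since the $\tau_i$ cover $M$, every point of that window sees $c$.
\end{proof}

\begin{figure}[!ht]
\begin{tikzpicture}
\draw[thick] (0,-1.5)--(0,1.5) node[above]{$L$};
\draw[dashed] (0,0)--(5.6,0) node[right]{$H_{ij}$};
\draw (0,1)--(4.5,-0.8);
\draw (0,-1)--(4.5,0.8);
\fill (0,1) circle (1.5pt) node[left]{$q$};
\fill (0,-1) circle (1.5pt) node[left]{$q'$};
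\fill (0,0) circle (1.5pt) node[left]{$a_j$};
\fill (2.5,0) circle (2.5pt) node[above=3pt]{$\tau_i$};
\fill (4.5,-0.8) circle (1.5pt) node[right]{$x$};
\fill (4.5,0.8) circle (1.5pt) node[right]{$x'$};
\end{tikzpicture}
\caption{The view along $\tau_i$. Points hidden by $\tau_i$ from different windows are separated by one of the cutting hyperplanes.}
\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{all}]
We may assume that $M$ has a triangulation in general position. We use induction on the number of affine $k$-planes spanned by its negative simplices. If this number is zero, then $M$ is positive. Otherwise let $P$ be one of these planes. Subdivide as in Lemma~\ref{see}, which changes neither the signs nor the planes, and let $c_1,\dots,c_m$ be the negative simplices that lie in $P$.

\textit{The cones}. Each $c_i$ is seen by infinitely many points of $L$, so we can choose \emph{distinct} points $q_1,\dots,q_m\in L$ such that $q_i$ sees $c_i$. Let $D_i$ be the convex hull of $q_i$ and $c_i$. Then
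\begin{equation}\label{cones}
D_i\cap M=c_i,\qquad D_i\cap D_j=c_i\cap c_j\subset\partial c_i\quad(i\neq j).
\end{equation}
The first equality holds because $q_i$ sees $c_i$, and the second by Lemma~\ref{skew}(2).

\textit{The isotopy}. Subdivide each $c_i$ by coning $\partial c_i$ to the barycenter $b_i$, and call the resulting triangulation of $M$ by the name $K$. For $t\in\R$, let $f_t:M\to\R^n$ be the map, linear on $K$, that fixes all vertices other than the $b_i$ and satisfies
$$f_t(b_i)=(1-t)b_i+tq_i.$$
Then $f_0$ is the inclusion, and every $f_t$ is the identity outside the interiors of the $c_i$.

We check that $f_t$ is an embedding for $0\leq t\leq 1$. It is injective on $c_i$, because it moves the points of $c_i\subset P$ in the direction $q_i-b_i$, which is not parallel to $P$. It maps $c_i$ into the convex set $D_i$ and fixes $\partial c_i$, so it maps the interior of $c_i$ into $D_i\setminus\partial c_i$. By \eqref{cones}, the sets $D_i\setminus\partial c_i$ are disjoint from one another and from the part of $M$ outside the interiors of the $c_i$. So $f_t$ is an embedding.

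By Lemma~\ref{move} applied to $f_1$, there is $T>1$ such that $f_t$ is an embedding for all $t\in[0,T]$. By the same lemma, $M$ is isotopic to the link $f_T(M)$, which is triangulated by $f_T(K)$.

\textit{The signs}. A $k$-simplex $\sigma$ of $K$ contained in $c_i$ is negative, and $b_i$ is its only vertex that moves. Since $\pi(q_i)=0$, we have $\pi(f_T(b_i))=(1-T)\pi(b_i)$, and therefore
$$\det f_T(\sigma)=(1-T)\det\sigma>0.$$
All other $k$-simplices of $K$ are fixed. Hence $f_T(K)$ is in general position, and its negative simplices are exactly those of $K$ that do not lie in $P$. They span one plane fewer than before, which completes the induction.
\end{proof}

\begin{remark}
The hypothesis $l\geq 2$ cannot be dropped. The components of a closed braid in the plane would all surround the origin, so two circles lying side by side in $\R^2$ cannot be braided.
\end{remark}

\subsection{Questions}

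Our proof gives no control over the branch set beyond its dimension. In particular it does not recover Kamada's refinement \cite{K1} that surfaces in $\R^4$ can be braided with simple branching. It also does not address the following problem from \cite{Ko}, whose smooth version is relevant to contact embeddings \cite{EF}.

\begin{question}
When $k\geq 3$, can a locally flat or smooth $k$-link in $\R^{k+2}$ be braided, in its own category, so that the branch set is a submanifold?
\end{question}

The sawtooth also underlies the proofs of Markov's theorem by Birman \cite{B} in $\R^3$ and by Kamada \cite{K0} in $\R^4$. This suggests a second problem.

\begin{question}
Does Lemma~\ref{see} lead to a Markov theorem for closed braids in every dimension?
\end{question}

\end{document}
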